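\documentclass[12pt,twoside,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\db}{\bar\partial}
\newcommand{\Levi}{{\mathcal L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Hankel bilinear forms with general weights]{Hankel bilinear forms and factorization on Fock spaces with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Nehari's theorem and the weak factorization $F^2_\phi\odot F^2_\psi=F^1_{\phi+\psi}$ for weights on a pseudoconvex domain of $\C^n$ that have plurisubharmonic peak minorants. No symmetry, convexity or smoothness is assumed. For $n\ge2$ this covers every plurisubharmonic weight on $\C^n$ whose Levi form has comparable eigenvalues, whereas the theorem can fail if their ratio is allowed to grow, however slowly. The main tool is a reproducing kernel which is a sum of $\binom{2n}{n}$ products. For weights with a temperate Levi form we obtain a factorization with a bounded number of terms for all exponents, and we describe the bounded, compact and Schatten class Hankel forms.
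\end{abstract}
\maketitle

\section{Introduction}

The aim of this work is to prove the theorems of Nehari, Hartman and Peller for Hankel bilinear forms on Fock spaces of several variables whose weights have no symmetry.

Let $\Omega\subset\C^n$ be a pseudoconvex domain, the main case being $\Omega=\C^n$. A weight is a Borel function $\phi:\Omega\to\R$. For $0<p\le\infty$, let $L^p_\phi$ be the space of measurable functions $f$ with
\[
\|f\|_{L^p_\phi}:=\|fe^{-\phi}\|_{L^p(\Omega,dV)}<\infty,
\]
where $dV$ is Lebesgue measure, scaled to give mass one to the unit ball $\B$. The Fock space of the weight is $F^p_\phi:=H(\Omega)\cap L^p_\phi$.

Given two weights $\phi$ and $\psi$, we always write $\Phi=\phi+\psi$. The weak product $F^2_\phi\odot F^2_\psi$ is the Banach space of all sums $h=\sum_jf_jg_j$ with $\sum_j\|f_j\|_{F^2_\phi}\|g_j\|_{F^2_\psi}<\infty$, normed by the infimum of this quantity. A bounded Hankel form on $F^2_\phi\times F^2_\psi$ is a form $\Lambda(f,g)=\ell(fg)$, where $\ell$ is a bounded linear functional on the weak product. Each $\beta\in L^\infty(\Omega)$ gives such a form, namely
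\begin{equation}\label{eqn:symbol}
\Lambda(f,g)=\int_\Omega fg\,\beta\,e^{-\Phi}dV,
\end{equation}
and Nehari's theorem is said to hold if there are no others.

Janson, Peetre and Rochberg \cite{JPR} proved it for Gaussian weights, and more generally under hypotheses which essentially force the setting to be homogeneous. Cascante, F\`abrega and Pascuas \cite{CFP} proved it for the Fock--Sobolev weights $\frac\alpha2|z|^{2l}-\varrho\log(1+|z|)$, $l\ge1$. Both proofs rest on exact identities for the Bergman kernel. We replace these identities by the following condition.

Suppose that a Hermitian norm $|\cdot|_a$ on $\C^n$ is given for each $a\in\Omega$. We write $B(a,r)=\{z:|z-a|_a<r\}$ and $v(a)=V(B(a,1))$, and we assume that $B(a,1)\subset\Omega$.

\begin{defn}\label{defn:loc}
A weight $\phi$ is localized with respect to these norms if there is a constant $A$ such that, for every $a\in\Omega$, there exist a function $\gamma_a\in H(B(a,1))$ and a plurisubharmonic function $u_a$ on $\Omega$ satisfying
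\begin{align}
\label{eqn:loc1}
&|\phi-\Re\gamma_a|\le A\quad\text{and}\quad u_a\ge\phi-A&&\text{on }B(a,1),\\
\label{eqn:loc2}
&u_a(z)\le\phi(z)-6n^2\log(1+|z-a|_a)&&\text{on }\Omega.
\end{align}
\end{defn}

For instance, suppose that there are holomorphic functions $f_a$ such that $|f_a|e^{-\phi}\lesssim(1+|z-a|_a)^{-6n^2}$ on $\Omega$ and $|f_a|e^{-\phi}\gtrsim1$ on $B(a,1)$. Then $\phi$ is localized, with $\gamma_a=\log f_a$ and $u_a=\log|f_a|-C$. Thus off-diagonal decay of the Bergman kernel, together with the matching lower bound near the diagonal, implies localization.

Our main result is the following.

\begin{thm}\label{thm:nehari}
Let $\phi$ and $\psi$ be localized with respect to the same norms. Then every bounded Hankel form $\Lambda$ on $F^2_\phi\times F^2_\psi$ is given by \eqref{eqn:symbol} with $\|\beta\|_{L^\infty}\le C\|\Lambda\|$. The constant $C$ depends only on $n$ and $A$, and $\beta$ can be chosen to depend linearly on $\Lambda$.
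\end{thm}

Its proof also identifies the weak product.

\begin{cor}\label{cor:weak}
Under the same hypotheses, $F^2_\phi\odot F^2_\psi=F^1_{\phi+\psi}$, with equivalent norms.
\end{cor}

For Fock spaces, localization follows from a condition on the Levi form $\Levi\phi(z;\xi)=\sum\phi_{j\bar k}(z)\xi_j\bar\xi_k$. Let $\omega$ be a continuous complete Hermitian metric on $\Omega$, with squared length $\omega_z(\xi)$ and distance $d$, and put $\lambda(z,w)=1+d(z,w)$. We call $\omega$, respectively a positive Borel function $m$, \emph{temperate} if for some $A$ and all $z,w\in\Omega$
\[
\omega_z\le A\lambda(z,w)^A\omega_w,\qquad\text{respectively}\qquad m(z)\le A\lambda(z,w)^Am(w).
\]

\begin{defn}\label{defn:reg}
A weight $\phi$ is regular with respect to a temperate metric $\omega$ if $\phi=\phi_0+\log m$, where $m$ is temperate, $\phi_0\in C^2(\Omega)$ and $A^{-1}\omega\le\Levi\phi_0\le A\omega$.
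\end{defn}

The factor $m$ allows for bounded perturbations and for Fock--Sobolev factors. The regular weights include those of \cite{CFP}, all $C^2$ weights on $\C^n$ with $\Levi\phi\simeq|\xi|^2$, and the class recently introduced by Liu, Wang and Zeng \cite[\S\S1--2]{LWZ}. The metric may be anisotropic: $e^{|z|^2}$ on $\C^n$ and $(1-|z|^2)^{-s}$ on $\B$, $s>0$, are regular (Remark \ref{rem:examples}).

The next theorem describes the scope of these notions. Its second part may be of independent interest.

\begin{thm}\label{thm:classes}\quad\par
\begin{enumerate}
\item\label{item:reg} A regular weight is localized with respect to the norms $|\xi|_a=c_\omega\,\omega_a(\xi)^{1/2}$, for a constant $c_\omega$ depending only on $\omega$.
\item\label{item:comp} Let $n\ge2$ and let $\phi\not\equiv-\infty$ be plurisubharmonic and not pluriharmonic on $\C^n$. Assume that, for some $c>0$,
\begin{equation}\label{eqn:comparable}
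\Levi\phi(\,\cdot\,;\xi)\ge c\,|\xi|^2\Delta\phi\qquad(\xi\in\C^n)
\end{equation}
in the sense of measures. Then $\Delta\phi$ is a doubling measure, and $\phi$ is regular with respect to $\omega_z(\xi)=|\xi|^2/\rho(z)^2$, where $\rho(z)>0$ is defined by $\Delta\phi(\{w:|w-z|<\rho(z)\})=\rho(z)^{2n-2}$.
\item\label{item:cconvex} On a bounded $\C$-convex domain the weight $\phi=0$ is localized, with $A$ depending only on $n$.
\item\label{item:sharp} Let $\kappa:\C^n\to[1,\infty)$ tend to infinity as $|z|\to\infty$. There is $\phi\in C^\infty(\C^n)$ with $|\xi|^2\le\Levi\phi(z;\xi)\lesssim\kappa(z)|\xi|^2$ such that Nehari's theorem fails on $F^2_\phi\times F^2_\phi$.
\end{enumerate}
\end{thm}

So for $n\ge2$, comparability of the eigenvalues alone implies Nehari's theorem, and by \eqref{item:sharp} their ratio cannot be allowed to tend to infinity at any rate. Christ \cite{Chr} singled out this class as the first one to study in several variables. Dall'Ara \cite{Dal} estimated its Bergman kernels under additional smoothness, doubling and reverse H\"older hypotheses.

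The usual way to bound the symbol of a Hankel form is to write the Bergman kernel as a sum of products and test the form on the factors. For Gaussian weights the kernel has a square root. In \cite{CFP} it is split into $n+1$ products by means of the asymptotics of Mittag-Leffler functions. The authors of \cite{CFP} point out the obstacle to going further: the kernel estimates known for general weights \cite{Del,Lin,MO,Dal} give no apparent way to split the kernel. The following theorem removes this obstacle.

\begin{thm}\label{thm:decomp}
Let $\phi$ and $\psi$ be localized with respect to the same norms. There are measurable maps $\zeta\mapsto G_i(\zeta,\cdot)\in F^2_\phi$ and $\zeta\mapsto H_i(\zeta,\cdot)\in F^2_\psi$, $1\le i\le\binom{2n}{n}$, such that
\begin{gather}
\label{eqn:decomp1}
h(z)=\int_\Omega h(\zeta)\sum_iG_i(\zeta,z)H_i(\zeta,z)\,dV(\zeta)\qquad(h\in F^1_\Phi),\\
\label{eqn:decomp2}
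\|G_i(\zeta,\cdot)\|_{F^2_\phi}\lesssim e^{-\phi(\zeta)},\qquad
\|H_i(\zeta,\cdot)\|_{F^2_\psi}\lesssim e^{-\psi(\zeta)}.
\end{gather}
If $\phi$ and $\psi$ are regular with respect to the same metric, then for any large $L$ one can arrange that
\begin{equation}\label{eqn:decomp3}
|G_i(\zeta,z)|\lesssim\frac{e^{\phi(z)-\phi(\zeta)}}{v(\zeta)^{1/2}\lambda(\zeta,z)^{L}},\qquad
|H_i(\zeta,z)|\lesssim\frac{e^{\psi(z)-\psi(\zeta)}}{v(\zeta)^{1/2}\lambda(\zeta,z)^{L}},
\end{equation}
and that \eqref{eqn:decomp1} holds for every $h\in H(\Omega)$ with $|h|e^{-\Phi}=O(\lambda(a,\cdot)^L)$ for some $a\in\Omega$.
\end{thm}

The idea is to build a reproducing kernel as a product from the start. The weighted integral formulas of Berndtsson and Andersson \cite{BA,And} are generated by differential forms which can be multiplied. The classical forms are explicit and require convexity of the weight. We construct such forms for every localized weight, using H\"ormander's method of the Koszul complex \cite{H1}.

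For regular weights the factorization holds for all exponents, and with a bounded number of terms.

\begin{thm}\label{thm:finite}
Let $\phi$ and $\psi$ be regular with respect to the same metric, let $0<p,q\le\infty$ and let $1/r=1/p+1/q$. There is an integer $J$ such that every $h\in F^r_{\phi+\psi}$ can be written as
\[
h=\sum_{i=1}^Jf_ig_i,\qquad\text{with}\qquad\sum_{i=1}^J\|f_i\|_{F^p_\phi}\|g_i\|_{F^q_\psi}\lesssim\|h\|_{F^r_{\phi+\psi}}.
\]
Both $J$ and the implicit constant depend only on $n$, $A$, $p$ and $q$.
\end{thm}

In particular the Bergman kernel itself is a finite sum of products with good estimates; see \eqref{eqn:Kfactor}. As an application we describe Hankel forms in terms of holomorphic symbols. Put
\[
\langle h,b\rangle:=\int_\Omega h\,\overline b\,e^{-2\Phi}dV,\qquad\Lambda_b(f,g):=\langle fg,b\rangle.
\]
A form on $F^2_\phi\times F^2_\psi$ is called compact, or of Schatten class $S_p$, when the small Hankel operator $f\mapsto\Lambda(f,\cdot)$ is so.

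\begin{thm}\label{thm:hankel}
Let $\phi$ and $\psi$ be regular with respect to the same metric $\omega$.
\begin{enumerate}
\item\label{item:bounded} Let $0<1/r=1/p+1/q\le1$ and $1/r+1/r'=1$. Let $\Lambda(f,g)=\ell(fg)$ on $F^p_\phi\times F^q_\psi$, where $\ell$ is any linear functional on the linear span of the products. Then $\Lambda$ is bounded if and only if $\Lambda=\Lambda_b$ for some $b\in F^{r'}_\Phi$. This $b$ is unique and $\|\Lambda\|\simeq\|b\|_{F^{r'}_\Phi}$.
\item\label{item:schatten} Let $b\in F^\infty_\Phi$. The form $\Lambda_b$ is compact on $F^2_\phi\times F^2_\psi$ if and only if $|b|e^{-\Phi}$ tends to zero outside the compact subsets of $\Omega$. For $0<p<\infty$,
\[
\|\Lambda_b\|_{S_p}^p\simeq\int_\Omega|b|^pe^{-p\Phi}\det\omega\,dV.
\]
\end{enumerate}
\end{thm}

Factorization of Bergman functions goes back to \cite{CRW,Hor}, and the case $0<p<1$ of Theorem \ref{thm:hankel}\eqref{item:schatten} for Gaussian weights is due to Wallst\'en \cite{Wal}. Later work on small Hankel operators has concentrated on radial weights and their products (see, for instance, \cite{PZ,CFP,DRWW,LW}). The results of \cite{LWZ} for non-radial weights concern big Hankel operators. In complex geometry, Finski \cite{Fin} has studied the multiplication map for high powers of an ample line bundle by extension from the diagonal. To our knowledge, Theorems \ref{thm:nehari}, \ref{thm:finite} and \ref{thm:hankel} are new even for the class $\Levi\phi\simeq|\xi|^2$ on $\C^n$, $n\ge2$. We do not claim that localization is necessary for Nehari's theorem, and we have not tried to minimize $J$.

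Section \ref{sec:prelim} collects the basic properties of localized and regular weights. Theorems \ref{thm:classes} and \ref{thm:decomp} are proved in Sections \ref{sec:classes} and \ref{sec:decomp}. Section \ref{sec:fact} contains the proofs of Theorem \ref{thm:nehari}, Corollary \ref{cor:weak} and Theorem \ref{thm:finite}, and Section \ref{sec:hankel} that of Theorem \ref{thm:hankel}.

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $n$, on the constants in the hypotheses and on the exponents that have been fixed. We write $X\simeq Y$ if also $Y\lesssim X$.

\section{Localized and regular weights}\label{sec:prelim}

\subsection{The ellipsoids}\quad\par

By \emph{normalized coordinates at $a$} we mean affine coordinates in which $a=0$ and $B(a,1)=\B$. We have imposed no relation between the norms at different points, because the one we need is automatic.

\begin{lem}\label{lem:slow}
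If some weight is localized with respect to the norms $|\cdot|_a$, then
\begin{equation}\label{eqn:slow}
|\xi|_z\simeq|\xi|_a\qquad(|z-a|_a\le1/2,\ \xi\in\C^n).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $z\in B(b,1)$ and that the disc $\{z+t\xi:|t|\le1\}$ lies in $B(b',1)$. On this disc $u_b-\Re\gamma_{b'}$ is subharmonic. It is at least $-2A$ at the center and at most $A-\log|z-b+t\xi|_b$ everywhere. The mean of $\log|z-b+t\xi|_b=\log|\xi+\bar t(z-b)|_b$ over $|t|=1$ is at least $\log|\xi|_b$. Hence $|\xi|_b\le e^{3A}$. Now take $(b,b')=(z,a)$ with $|\xi|_a=1/4$, and $(b,b')=(a,z)$ with $|\xi|_z=1/4$.
\end{proof}

By \eqref{eqn:slow} and \cite[\S1.4]{H3}, for each $0<\e\le1/4$ there is a locally finite covering of $\Omega$ by ellipsoids $B_j=B(a_j,\e)$, of bounded multiplicity, and a partition of unity $0\le\chi_j\in C_c^\infty(B_j)$ whose derivatives of each order are uniformly bounded in normalized coordinates at $a_j$. We call this an $\e$-covering, and we put $\Omega_j=B_j\setminus\bigcup_{i<j}B_i$. In integrals one may replace $|\cdot|_\zeta$ and $v(\zeta)$ by $|\cdot|_{a_j}$ and $v(a_j)$ on $\Omega_j$, so their measurability is not an issue. We write $d\tau=dV/v$.

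If $\phi$ is localized, $f\in H(\Omega)$ and $0<p<\infty$, the plurisubharmonicity of $|fe^{-\gamma_a}|^p$ gives
\begin{equation}\label{eqn:submean}
|f(z)|^pe^{-p\phi(z)}\lesssim\frac1{v(a)}\int_{B(a,1)}|f|^pe^{-p\phi}dV\qquad(z\in B(a,1/2)).
\end{equation}

\subsection{Temperate metrics}\quad\par

Let $\omega$ be temperate. On the compact set $\{d(a,\cdot)\le1\}$ we have $\omega_z\simeq\omega_a$. If $c_\omega$ is large and $|\xi|_a:=c_\omega\,\omega_a(\xi)^{1/2}$, a segment from $a$ of $|\cdot|_a$-length less than $2$ is therefore too short to leave this set. Thus
\begin{equation}\label{eqn:temp1}
B(a,2)\subset\{d(a,\cdot)<1\},\qquad 1+|z-a|_a\lesssim\lambda(a,z)^{A+1}.
\end{equation}
The second assertion follows by integrating along almost minimizing curves from $a$ to $z$. In particular \eqref{eqn:slow} holds. The function $v$ is a constant multiple of $1/\det\omega$, so it is temperate.

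Fix a $\frac14$-covering and write $\lambda_j=\lambda(a_j,\cdot)$. By \eqref{eqn:temp1} and the temperance of $v$, the measure $\tau(\{d(a,\cdot)\le R\})$ is bounded by a fixed polynomial in $R$. Since $\tau(B_j)\simeq1$, the same is true of the number of points $a_j$ in this set. Hence there is $D$ such that
\begin{equation}\label{eqn:temp2}
\int_\Omega\lambda(z,\zeta)^{-D}d\tau(\zeta)+\sum_j\lambda_j(z)^{-D}\lesssim1\qquad(z\in\Omega).
\end{equation}
A greedy colouring shows that, for each $R\ge1$, the indices split into $O(R^D)$ classes which are \emph{$R$-separated}: $d(a_j,a_k)\ge R$ for distinct $j,k$ in the same class.

\begin{lem}\label{lem:regular}
Let $\phi$ be regular and $N>0$. Then there are holomorphic functions $\gamma_a$ and plurisubharmonic functions $u_a$ which satisfy \eqref{eqn:loc1}, with a constant depending on $N$, and
\begin{equation}\label{eqn:loc3}
u_a\le\phi-N\log\lambda(a,\cdot)\qquad\text{on }\Omega.
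\end{equation}
\end{lem}

\begin{proof}
In normalized coordinates at $a$, the form $i\partial\db\phi_0$ is bounded on $2\B$. By the Poincar\'e lemma it equals $d\alpha$ for a bounded real $1$-form $\alpha$. The $(0,1)$-part of $\alpha$ is $\db$-closed, so it equals $\db y$ with $y$ bounded on $\B$. Then $\phi_0-2\Im y$ is pluriharmonic (compare \cite{Del}). As $\log m-\log m(a)$ is bounded on $B(a,1)$, this gives $\gamma_a$.

Let $\tilde d=\sum_jd(a,a_j)\chi_j$. Since $\sum_j\chi_j=1$, we have $|\tilde d-d(a,\cdot)|\le1$, and the first and second derivatives of $\tilde d$ are bounded with respect to $\omega$. So $|\Levi\log(R+\tilde d)|\lesssim\omega/R$ for $R\ge2$. If $R$ is large, the function
\[
u_a=\phi_0+\log(m(a)/A)-(N+A)\log(R+\tilde d)
\]
is plurisubharmonic. It satisfies \eqref{eqn:loc1} and \eqref{eqn:loc3} because $m$ is temperate.
\end{proof}

\begin{rem}\label{rem:examples}
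Suppose that $\phi$ is smooth, that $\omega=\Levi\phi$ is a complete metric, and that the tensor $(\phi_{j\bar kl})$ has $\omega$-norm $O(1/\lambda(o,z))$ for some $o\in\Omega$. Then $\omega$ is temperate. Indeed, let $x(t)$ be a minimizing geodesic of unit speed from $z$ to $w$, and let $x(t_0)$ be its point nearest to $o$. Then $|t-t_0|\le2d(o,x(t))$, so
\[
\Bigl|\log\frac{\omega_z(\xi)}{\omega_w(\xi)}\Bigr|\lesssim\int_0^{d(z,w)}\frac{dt}{1+|t-t_0|}\lesssim\log\lambda(z,w).
\]
For $\phi=F(|z|^2)$ with $F',F'',F'''>0$, the norm of the tensor at $|z|=r$ is comparable to
\[
\frac{2rF''+r^3F'''}{(F'+r^2F'')^{3/2}}+\frac{rF''}{F'\,(F'+r^2F'')^{1/2}}.
\]
If $F(x)=e^x$ or $F(x)=(1-x)^{-s}$, this is $O(F^{-1/2})$, while $\lambda(0,z)\simeq F^{1/2}$. Hence these two weights are regular.
\end{rem}

\section{Proof of Theorem \ref{thm:classes}}\label{sec:classes}

Part \eqref{item:reg} follows from Lemma \ref{lem:regular} and \eqref{eqn:temp1}, after subtracting a constant from $u_a$.

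\subsection{Proof of Theorem \ref{thm:classes}\eqref{item:comp}}\quad\par

Let $\mu=\Delta\phi$ and $\nu_a(r)=r^{2-2n}\mu(\{|z-a|<r\})$. Up to a dimensional constant, $\nu_a(r)$ is the derivative with respect to $\log r$ of the mean of $\phi$ over $\{|z-a|=r\}$. We claim that
\begin{equation}\label{eqn:power}
(R/r)^{2c}\,\nu_a(r)\le\nu_a(R)\le(R/r)^{2/c}\,\nu_a(r)\qquad(0<r<R).
\end{equation}
(For a related phenomenon for convex functions, see \cite{KM}.)

Suppose first that $\phi$ is smooth. Its average over the unitary rotations about $a$ is a function $F(|z-a|^2)$, which still satisfies \eqref{eqn:comparable}. The eigenvalues of its Levi form are $(xF'(x))'$ and $F'(x)$, the latter with multiplicity $n-1\ge1$. Their ratio lies in $[c,1/c]$. Thus $y=xF'$ satisfies $cy\le xy'\le y/c$, and \eqref{eqn:power} follows by integration.

In general we mollify $\phi$, which preserves \eqref{eqn:comparable}. In the limit we get \eqref{eqn:power} for spheres without mass, and then for all radii by left continuity. Since $\mu\ne0$, it follows that $\mu$ is doubling, that $\nu_a$ is an increasing homeomorphism of $(0,\infty)$, and that no sphere has mass. So $\rho$ is well defined and continuous.

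Next we show that $\omega$ is complete and temperate. Let $t=\max(1,|z-a|/\rho(a))$ and $R=t\rho(a)$. By doubling, $\nu_z(R)\simeq\nu_a(R)\in[t^{2c},t^{2/c}]$. Applying \eqref{eqn:power} at $z$, we get $t^{c^2}\lesssim R/\rho(z)\lesssim t^{1/c^2}$, that is,
\[
t^{1-1/c^2}\lesssim\rho(z)/\rho(a)\lesssim t^{1-c^2}.
\]
The upper bound, used along any curve from $a$ to $z$, gives $d(a,z)\gtrsim\int_1^tx^{c^2-1}dx$. Hence $\lambda(a,z)\gtrsim t^{c^2}$. Therefore $\omega$ is complete, and both $\omega$ and $\rho$ are temperate.

It remains to construct $\phi_0$, for which we use the partial Legendre transform of Kiselman \cite{Kis}. Let $0\le\eta\in C_c^\infty(\B)$ be radial, of integral one, and positive on $\{|w|\le1/2\}$. The function
\[
\Theta(z,s)=\int\phi(z+e^sw)\eta(w)\,dV(w)\qquad(z\in\C^n,\ s\in\C)
\]
is smooth and depends on $s$ only through $r=e^{\Re s}$. By \eqref{eqn:comparable},
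\begin{equation}\label{eqn:Theta}
\begin{split}
\Levi\Theta(z,s;\xi,\sigma)&\simeq r^{-2n}\int|\xi+\sigma(y-z)|^2\,\eta\Bigl(\frac{y-z}r\Bigr)d\mu(y)\\
&\simeq\nu_z(r)\Bigl(\frac{|\xi|^2}{r^2}+|\sigma|^2\Bigr).
\end{split}
\end{equation}
For the last lower bound, choose a unit vector $e$ with $|\xi+\sigma re/4|=|\xi|+|\sigma|r/4$. On the ball of center $z+re/4$ and radius $r/8$ we have $|\xi+\sigma(y-z)|\ge|\xi|+|\sigma|r/8$, and by doubling this ball has mass $\simeq r^{2n-2}\nu_z(r)$.

For real $s$, the function $\Theta$ thus satisfies $\Theta_{ss}>0$, and $\Theta_s\simeq\nu_z(e^s)$ by \eqref{eqn:power}. So the equation $\Theta_s(z,s(z))=1$ defines a smooth function $s(z)$, with $e^{s(z)}\simeq\rho(z)$. Put $\phi_0(z)=\Theta(z,s(z))-s(z)$. Implicit differentiation gives $(\phi_0)_{j\bar k}=\Theta_{j\bar k}-\Theta_{js}\Theta_{s\bar k}/\Theta_{ss}$. By \eqref{eqn:Theta}, this means that
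\[
\Levi\phi_0(z;\xi)=\min_{\sigma\in\C}\Levi\Theta(z,s(z);\xi,\sigma)\simeq|\xi|^2/\rho(z)^2.
\]
Finally, $\Theta(z,s)$ decreases to $\phi(z)$ as $s\to-\infty$, so \eqref{eqn:power} gives
\[
0\le\Theta(z,s(z))-\phi(z)\lesssim\int_{-\infty}^{s(z)}\nu_z(e^s)\,ds\lesssim1.
\]
Hence $\phi=\phi_0+\log\rho+O(1)$, and $\phi$ is regular.\qed

\subsection{Proof of Theorem \ref{thm:classes}\eqref{item:cconvex}}\quad\par

A domain is $\C$-convex if its nonempty intersections with complex lines are connected and simply connected. Its complement is then a union of complex hyperplanes, and its image under any nonzero linear functional is simply connected \cite[\S2.3]{APS}.

Let $a=0$. As in \cite{NPZ}, let $e_1$ be a boundary point nearest to $0$, let $e_2$ be a nearest boundary point in $e_1^\perp$, and so on. Write $z=\sum z_ke_k$ and put $|z|_a^2=n\sum|z_k|^2$. A hyperplane which misses $\Omega$ has the form $\{l=1\}$, with $l$ linear and $|l(e_k)|\le1$ for all $k$. Hence $B(a,1)\subset\{\sum|z_k|<1\}\subset\Omega$.

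Choose such a hyperplane $\{l_j=1\}$ through $e_j$. The Euclidean ball of radius $|e_j|$ in the span of $e_j,\dots,e_n$ lies in $\Omega$, so $l_j(e_k)=0$ for $k>j$. Thus $(l_j(e_k))$ is triangular, with bounded entries and unit diagonal, and $\sum_j|l_j(z)|\simeq|z|_a$.

The domain $l_j(\Omega)$ contains the unit disc and omits $1$. Let $s_j(t)$ be the branch of $\sqrt{1-t}$ on it with $s_j(0)=1$. This function covers $\{|s-1|<1/3\}$ and never takes two opposite values. So $|1+s_j|\ge1/3$, and therefore $|1+s_j(t)|^2\simeq1+|t|$. We may take $\gamma_a=0$ and $u_a=-12n^2\sum_j\log|1+s_j\circ l_j|-C$.\qed

\subsection{Proof of Theorem \ref{thm:classes}\eqref{item:sharp}}\quad\par

Choose points $b_k$, $k\ge1$, such that $|b_j-b_k|\ge j+k$ for $j\ne k$, and $\kappa\ge k^2$ on $b_k+\B$. Let $\chi\in C_c^\infty(\B)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $\frac12\B$. With $\alpha=n+\frac14$, put
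\[
\phi(z)=C_1|z|^2+\frac\alpha2\sum_k\chi(z-b_k)\log\bigl(|z-b_k|^2+k^{-2}\bigr).
\]
If $C_1\ge1$ is large, $\Levi\phi$ satisfies the required bounds.

Let $f_k(z)=\exp(C_1(2z\cdot\overline{b_k}-|b_k|^2))$ and $w=z-b_k$. For $|w|<1/2$ we have $|f_k|^2e^{-2\phi}\simeq(|w|^2+k^{-2})^{-\alpha}$, and the integral of this function over $\frac12\B$ is $\simeq k^{1/2}$. The orthogonality of the monomials gives
\[
|(f/f_k)(b_k)|\lesssim k^{-1/4}\|f\|_{F^2_\phi},\qquad|\partial_1(f/f_k)(b_k)|\lesssim\|f\|_{F^2_\phi}.
\]
So the Hankel form $\Lambda_k(f,g)=\partial_1(fg/f_k^2)(b_k)$ has norm $O(k^{-1/4})$.

On the other hand, $f_k$ and $g_k=w_1f_k$ belong to $F^2_\phi$, $\Lambda_k(f_k,g_k)=1$, and
\[
\|f_kg_k\|_{F^1_{2\phi}}\lesssim1+\int_\B|w|^{1-2\alpha}dV+\sum_{j\ne k}j^{1/2}|b_j-b_k|\,e^{-2(|b_j-b_k|-1)^2}\lesssim1.
\]
Hence every symbol $\beta$ of $\Lambda_k$ has $\|\beta\|_{L^\infty}\gtrsim1$. By the open mapping theorem, some bounded Hankel form has no bounded symbol.\qed

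\section{Proof of Theorem \ref{thm:decomp}}\label{sec:decomp}

\subsection{Reproducing forms}\quad\par

We recall the formalism of Andersson \cite{And}. Fix $z\in\Omega$. On forms in the variable $\zeta$, let $\delta$ be contraction with the vector field $2\pi i\sum(\zeta_j-z_j)\partial/\partial\zeta_j$. It is an antiderivation, $\delta^2=0$ and $\delta\db=-\db\delta$. Consider smooth forms $W=W_0+\dots+W_n$ on $\Omega$, with $W_k$ of bidegree $(k,k)$, such that
\begin{equation}\label{eqn:W}
W_0|_{\zeta=z}=1,\qquad\delta W_{k+1}=\db W_k\quad(0\le k<n).
\end{equation}
The last equations say that $(\delta-\db)W=0$. Hence the exterior product of two such forms satisfies \eqref{eqn:W} again. Andersson's formula states that, if $W$ has compact support, then
\begin{equation}\label{eqn:repr}
h(z)=\int_\Omega h\,W_n\qquad(h\in H(\Omega)).
\end{equation}

We need this formula without compact support. Assume \eqref{eqn:slow}, and let $|W|_\zeta$ be the norm of a form at $\zeta$ induced by $|\cdot|_\zeta$.

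\begin{lem}\label{lem:repr}
If $W$ satisfies \eqref{eqn:W}, then \eqref{eqn:repr} holds for each $h\in H(\Omega)$ such that $\int_\Omega|h(\zeta)|\,|W|_\zeta\,d\tau(\zeta)<\infty$.
\end{lem}

\begin{proof}
Take a $\frac14$-covering and put, for $\zeta\ne z$,
\[
\sigma=\frac1{2\pi i}\sum_j\chi_j\,\partial\log|\zeta-z|_{a_j}^2,\qquad Y=\sum_{k=1}^n\sigma\wedge(\db\sigma)^{k-1}.
\]
Then $\delta\sigma=1$ and $\delta\db\sigma=0$. The form $(\db\sigma)^n$ has top degree and is annihilated by $\delta$, so it vanishes. Therefore $(\delta-\db)Y=1$.

By \eqref{eqn:slow} we have $|\zeta-z|_\zeta\gtrsim1$ outside a compact neighbourhood of $z$, and there $|Y|_\zeta\lesssim1$. Let $\eta_N=\sum_{j\le N}\chi_j$. For large $N$, the form $X_N=\eta_N-\db\eta_N\wedge Y$ is smooth, has compact support and satisfies \eqref{eqn:W}. Moreover $|X_N|_\zeta\lesssim1$ and $X_N\to1$ pointwise. Apply \eqref{eqn:repr} to $X_N\wedge W$ and use dominated convergence.
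\end{proof}

A \emph{reproducing form} is a form $W(\zeta,z)$ in $\zeta$, smooth on $\Omega\times\Omega$ and holomorphic in $z$, which satisfies \eqref{eqn:W} for every $z$. We shall construct one for each localized weight by solving the equations \eqref{eqn:W} one after another.

\subsection{A division lemma}\quad\par

We use H\"ormander's theorem in the following form \cite[Theorem 4.4.2]{H2}. If $\varphi$ is plurisubharmonic on $\Omega$ and $U$ is a $\db$-closed $(0,q)$-form, $q\ge1$, with $\int|U|^2e^{-\varphi}dV<\infty$, then $\db Y=U$ has a solution with
\begin{equation}\label{eqn:hormander}
\int_\Omega|Y|^2e^{-\varphi}(1+|z|^2)^{-2}dV\le\int_\Omega|U|^2e^{-\varphi}dV.
\end{equation}

In this subsection we assume that $\B\subset\Omega$, that $u$ is plurisubharmonic on $\Omega$, and that $|u-\Re\gamma|\le2A$ on $\B$ for some $\gamma\in H(\B)$. For $s\ge0$, let $\mathcal A^k_s$ be the Hilbert space of forms $F=\sum_{|I|=k}F_I(z)\,d\zeta_I$ with $F_I\in H(\Omega)$ and
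\[
\|F\|_{u,s}^2:=\int_\Omega|F|^2e^{-2u}(1+|z|^2)^{-s}dV(z)<\infty.
\]
Now $z$ is the variable and $\zeta$ is a parameter, so we write $\delta_\zeta$ for $\delta$.

\begin{lem}\label{lem:division}\quad\par
\begin{enumerate}
\item\label{item:peak} There is $f\in\mathcal A^0_{n+2}$ with $\|f\|_{u,n+2}\lesssim1$ and $|fe^{-\gamma}|\ge1/2$ on $\e_0\B$. Here $\e_0\in(0,1/4]$ depends only on $n$ and $A$.
\item\label{item:division} Let $0\le k<n$ and $s\ge0$. There are linear operators $T_\zeta:\mathcal A^k_s\to\mathcal A^{k+1}_{s+3n}$, $|\zeta|<1/4$, such that $\delta_\zeta T_\zeta F=F$ whenever $k\ge1$ and $\delta_\zeta F=0$, or $k=0$ and $F(\zeta)=0$. The map $\zeta\mapsto T_\zeta$ is smooth in the operator norm, and its derivatives of each order, including order zero, are bounded in terms of $n$, $A$, $s$ and the order.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof $\db$ acts on $z$. Fix $\chi\in C_c^\infty(\frac34\B)$ with $\chi=1$ near the closure of $\frac12\B$.

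\eqref{item:peak} Solve $\db y=e^\gamma\db\chi$ by \eqref{eqn:hormander} with $\varphi=2u+2n\log|z|$. Then $y$ is holomorphic near $0$ and $y(0)=0$. So $f=\chi e^\gamma-y$ satisfies $\|f\|_{u,n+2}\lesssim1$. The function $fe^{-\gamma}$ equals $1$ at the origin and has bounded derivatives on $\frac12\B$, which gives $\e_0$.

\eqref{item:division} Let $F$ satisfy the stated condition. We first divide on $\B$. Put $\tilde F=e^{-\gamma}F$ and
\[
S_\zeta F(z)=-\frac{e^{\gamma(z)}}{2\pi i}\int_0^1t^k\sum_jd\zeta_j\wedge(\partial_j\tilde F)(\zeta+t(z-\zeta))\,dt.
\]
Since $\delta_\zeta\tilde F=0$, Cartan's formula gives
\[
\delta_\zeta S_\zeta F(z)=e^{\gamma(z)}\int_0^1\frac d{dt}\bigl[t^k\tilde F(\zeta+t(z-\zeta))\bigr]dt=F(z).
\]
Away from $\zeta$ we divide by means of $\sigma=(2\pi i)^{-1}\partial_\zeta\log|\zeta-z|^2$, which satisfies $\delta_\zeta(\sigma\wedge U)+\sigma\wedge\delta_\zeta U=U$.

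We work with $(0,q)$-forms in $z$ with values in the exterior algebra of the $d\zeta_j$. The operators $\delta_\zeta$ and $\sigma\wedge$ act on the values, so that $\delta_\zeta$ commutes with $\db$. Define
\[
U_0=\chi S_\zeta F+(1-\chi)\,\sigma\wedge F,\qquad U_q=\sigma\wedge\db U_{q-1}\quad(q\ge1).
\]
For $q\ge1$ these forms vanish on $\frac12\B$, so all of them are smooth. We have $\delta_\zeta U_0=F$. By induction $\delta_\zeta\db U_{q-1}=0$, and hence $\delta_\zeta U_q=\db U_{q-1}$. The form $U_q$ has degree $k+1+q$ in $d\zeta$, so $U_n=0$.

As $F$ and $S_\zeta F$ are holomorphic, $\db$ falls only on $\chi$ and $\sigma$. All derivatives of $\sigma$ are bounded for $|z|\ge1/2$ and $|\zeta|<1/4$. By Cauchy's estimates, $e^{-\gamma}S_\zeta F$ and its $\zeta$-derivatives are $O(\|F\|_{u,s})$ on $\frac34\B$. Therefore
\begin{equation}\label{eqn:Uq}
\|\partial_\zeta^\alpha U_q\|_{u,s}\le C_\alpha\|F\|_{u,s},
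\end{equation}
where $\partial_\zeta^\alpha$ is any real derivative in $\zeta$.

Put $Y_n=0$. For $q=n-1,\dots,1$, let $Y_q$ be the solution of least norm in \eqref{eqn:hormander} of
\[
\db Y_q=U_q-\delta_\zeta Y_{q+1},
\]
with $\varphi=2u+(s+3(n-1-q))\log(1+|z|^2)$. This is possible because $\db U_{n-1}=\delta_\zeta U_n=0$ and
\[
\db(U_{q-1}-\delta_\zeta Y_q)=\db U_{q-1}-\delta_\zeta U_q=0.
\]
The choice of $\varphi$ accounts for the fact that solving raises the index $s$ by $2$ and applying $\delta_\zeta$ raises it by $1$. The form $T_\zeta F:=U_0-\delta_\zeta Y_1$ is then holomorphic, belongs to $\mathcal A^{k+1}_{s+3n}$, and satisfies $\delta_\zeta T_\zeta F=F$.

To define $T_\zeta$ on all of $\mathcal A^k_s$, note that the definition of $U_q$ and \eqref{eqn:Uq} do not use the condition on $F$. Precede each solution operator by the orthogonal projection onto the $\db$-closed forms, and apply the orthogonal projection onto $\mathcal A^{k+1}_{s+3n}$ at the end. These operators do not depend on $\zeta$, and $\delta_\zeta$ is affine in $\zeta$. So \eqref{eqn:Uq} gives the smoothness and the bounds.
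\end{proof}

\subsection{Construction of the forms}\quad\par

\begin{prop}\label{prop:forms}
Let $\phi$ be localized, with minorants $u_a$. There is a reproducing form $W$ such that
\begin{equation}\label{eqn:West}
\int_\Omega|W(\zeta,z)|_\zeta^2\,\frac{e^{-2\tilde u_\zeta(z)}}{(1+|z-\zeta|_\zeta)^{12n^2}}\,dV(z)\lesssim v(\zeta)e^{-2\phi(\zeta)}\qquad(\zeta\in\Omega),
\end{equation}
where $\tilde u_\zeta$ is the maximum of finitely many $u_a$ with $\zeta\in B(a,1/2)$. The coefficients of $W$ are continuous functions of $\zeta$ with values in $F^2_\phi$.
\end{prop}

\begin{proof}
From now on $\db$ acts on $\zeta$ again. Take an $\e$-covering with $\e\le\e_0$, and call $i$ and $j$ adjacent if $B_i\cap B_j\ne\emptyset$. By \eqref{eqn:slow} we can fix $\e$ so small that $B_j\subset B(a_i,1/2)$ whenever $i$ and $j$ are at most $n+1$ steps apart. For $0\le k\le n$, put
\[
u_{j,k}=\max\{u_{a_i}:i\text{ is at most }k+1\text{ steps from }j\},\qquad s_k=n+2+3nk,
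\]
and write $\gamma_j=\gamma_{a_j}$. Since $u_{a_j}\le u_{j,k}\le\phi$, Lemma \ref{lem:division} applies in normalized coordinates at $a_j$ to $u_{a_j}$ and to each $u_{j,k}$.

We construct $W_0,\dots,W_n$ so that, in normalized coordinates at $a_j$,
\begin{equation}\label{eqn:induction}
\bigl\|\partial_\zeta^\alpha\bigl(e^{\gamma_j(\zeta)}W_k(\zeta,\cdot)\bigr)\bigr\|_{u_{j,k},s_k}\le C_\alpha\qquad(\zeta\in B_j)
\end{equation}
for all $\alpha$.

Bounds of this type pass from a chart $i$ to an adjacent chart $j$. Indeed, the affine change of coordinates and its inverse are uniformly bounded. Also, $|e^{\gamma_j-\gamma_i}|\le e^{2A}$ on a ball of fixed radius about each point of $B_i\cap B_j$, so the derivatives of $e^{\gamma_j-\gamma_i}$ are bounded there. Thus, if all $\zeta$-derivatives of $e^{\gamma_i}X$ are bounded in the norm $\|\cdot\|_{u,s}$ of the chart $i$, then those of $e^{\gamma_j}\chi_iX$ are bounded in the norm $\|\cdot\|_{u',s}$ of the chart $j$, for any $u'\ge u$.

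Let $f_i$ be given by Lemma \ref{lem:division}\eqref{item:peak} in the chart $i$, with $u=u_{a_i}$. Put
\[
W_0(\zeta,z)=\sum_i\chi_i(\zeta)\frac{f_i(z)}{f_i(\zeta)}.
\]
Then $W_0(z,z)=1$. The derivatives of $e^{\gamma_i}/f_i$ are bounded on $B_i$, and $u_{a_i}\le u_{j,0}$ for adjacent $i,j$. This gives \eqref{eqn:induction} for $k=0$.

Suppose that $W_0,\dots,W_k$ have been constructed, with $k<n$. If $k\ge1$, then $\delta\db W_k=-\db\delta W_k=-\db\db W_{k-1}=0$. If $k=0$, then $\db W_0$ vanishes at $z=\zeta$, because $W_0(\zeta,\zeta)=1$ and $W_0$ is holomorphic in $z$. So if we write $\db W_k=\sum_IF_I\wedge d\bar\zeta_I$ in the chart $i$, each $F_I(\zeta,\cdot)$ satisfies the condition of Lemma \ref{lem:division}\eqref{item:division}. Let $T^i_\zeta$ be the operator of that lemma for $u=u_{i,k}$ and $s=s_k$, and put
\[
X_i=\sum_I(T_\zeta^iF_I)\wedge d\bar\zeta_I\quad(\zeta\in B_i),\qquad W_{k+1}=\sum_i\chi_iX_i.
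\]
The operator $\delta$ is invariant under affine changes of coordinates and commutes with multiplication by $\chi_i(\zeta)$. Hence $\delta W_{k+1}=\db W_k$. The holomorphic factor $e^{\gamma_i(\zeta)}$ commutes with $\db$ and with $T^i_\zeta$, so all derivatives of $e^{\gamma_i}X_i$ are bounded in the norm $\|\cdot\|_{u_{i,k},s_{k+1}}$. As $u_{i,k}\le u_{j,k+1}$ for adjacent $i,j$, we obtain \eqref{eqn:induction} for $k+1$.

Thus $W=\sum_kW_k$ is a reproducing form. Since $s_n\le6n^2$, estimate \eqref{eqn:West} follows from \eqref{eqn:induction} with $\alpha=0$, taking $\tilde u_\zeta=u_{j,n}$ on $\Omega_j$. If $\zeta\in B(a,1/2)$, then $1+|z-a|_a\simeq1+|z-\zeta|_\zeta$. So \eqref{eqn:loc2} gives
\begin{equation}\label{eqn:dominate}
e^{-2\phi(z)}\lesssim e^{-2\tilde u_\zeta(z)}(1+|z-\zeta|_\zeta)^{-12n^2}.
\end{equation}
The continuity in $F^2_\phi$ follows from this and \eqref{eqn:induction} with $|\alpha|=1$.
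\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
Let $W$ and $W'$ be the forms given by Proposition \ref{prop:forms} for $\phi$ and $\psi$. Their product is a reproducing form. For $\zeta\in\Omega_j$, write $W=\sum W_{I,I'}\,d\zeta_I\wedge d\bar\zeta_{I'}$ in normalized coordinates at $a_j$, and similarly for $W'$. Then
\[
(W\wedge W')_n=\frac{c_n}{v(a_j)}\sum_{|I|=|I'|}\pm\,W_{I,I'}\,W'_{I^c,I'^c}\,dV(\zeta),
\]
where $c_n$ is a dimensional constant and $I^c$ is the complement of $I$. The sum has $\sum_k\binom nk^2=\binom{2n}n$ terms. For $i=(I,I')$ and $\zeta\in\Omega_j$, let
\[
G_i=\pm\,c_nv(a_j)^{-1/2}W_{I,I'},\qquad H_i=v(a_j)^{-1/2}W'_{I^c,I'^c}.
\]

By \eqref{eqn:West} and \eqref{eqn:dominate}, each coefficient of $W(\zeta,\cdot)$ has norm $O(v(\zeta)^{1/2}e^{-\phi(\zeta)})$ in $F^2_\phi$, and likewise for $W'$. This is \eqref{eqn:decomp2}. For fixed $z$, estimate \eqref{eqn:submean} then gives $|W\wedge W'|_\zeta\le C_zv(\zeta)e^{-\Phi(\zeta)}$. So Lemma \ref{lem:repr} yields \eqref{eqn:decomp1} for $h\in F^1_\Phi$.

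If the weights are regular, we use the minorants of Lemma \ref{lem:regular} with a large $N$. By \eqref{eqn:temp1}, estimate \eqref{eqn:West} implies
\[
\int_\Omega|W(\zeta,z)|_\zeta^2\,\lambda(\zeta,z)^{2N-12n^2(A+1)}e^{-2\phi(z)}dV(z)\lesssim v(\zeta)e^{-2\phi(\zeta)}.
\]
By \eqref{eqn:submean} and the temperance of $v$, we get $|W(\zeta,z)|_\zeta\lesssim e^{\phi(z)-\phi(\zeta)}\lambda(\zeta,z)^{-L}$ once $N$ is large enough, and likewise for $W'$. This proves \eqref{eqn:decomp3}. For $L\ge D$, the last assertion of the theorem follows from Lemma \ref{lem:repr} and \eqref{eqn:temp2}.
\end{proof}

\section{Proof of Theorem \ref{thm:nehari}, Corollary \ref{cor:weak} and Theorem \ref{thm:finite}}\label{sec:fact}

\subsection{Proof of Theorem \ref{thm:nehari} and Corollary \ref{cor:weak}}\quad\par

The Cauchy--Schwarz inequality gives $F^2_\phi\odot F^2_\psi\hookrightarrow F^1_\Phi$. Conversely, let $h\in F^1_\Phi$. By \eqref{eqn:decomp2}, the Bochner integral
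\[
\int_\Omega h(\zeta)\sum_iG_i(\zeta,\cdot)H_i(\zeta,\cdot)\,dV(\zeta)
\]
converges in $F^2_\phi\odot F^2_\psi$, and its norm there is $O(\|h\|_{F^1_\Phi})$. By \eqref{eqn:decomp1} it equals $h$. This proves the corollary.

If $\Lambda(f,g)=\ell(fg)$ is a bounded Hankel form, we apply $\ell$ to this integral and obtain \eqref{eqn:symbol} with
\[
\beta(\zeta)=e^{\Phi(\zeta)}\sum_i\Lambda\bigl(G_i(\zeta,\cdot),H_i(\zeta,\cdot)\bigr).
\]
By \eqref{eqn:decomp2}, $\|\beta\|_{L^\infty}\lesssim\|\Lambda\|$.\qed

\subsection{Proof of Theorem \ref{thm:finite}}\quad\par

From here on we use the $\frac14$-covering fixed before \eqref{eqn:temp2}.

\subsubsection{\textbf{The case $p=q=\infty$}}\quad\par

We construct a linear operator on $F^\infty_\Phi$ which is close to the identity and whose values are sums of a bounded number of products.

Apply Theorem \ref{thm:decomp} with $L\ge D+1$. Put $\tilde G_{i,\zeta}=v(\zeta)^{1/2}e^{\phi(\zeta)}G_i(\zeta,\cdot)$ and $\tilde H_{i,\zeta}=v(\zeta)^{1/2}e^{\psi(\zeta)}H_i(\zeta,\cdot)$. For $h\in F^\infty_\Phi$ we have
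\[
h=\sum_{i,j}\int_{\Omega_j}h(\zeta)e^{-\Phi(\zeta)}\,\tilde G_{i,\zeta}\tilde H_{i,\zeta}\,d\tau(\zeta).
\]
If $\zeta\in\Omega_j$, then $|\tilde H_{i,\zeta}|\lesssim e^\psi\lambda_j^{-D-1}$, and $\tilde G_{i,\zeta}$ belongs to
\[
\mathcal C_j=\{G\in H(\Omega):|G|\le Ce^\phi\lambda_j^{-D-1}\}.
\]

For each $\e>0$, the set $\mathcal C_j$ contains an $\e$-net $G_{j,1},\dots,G_{j,M}$ for the norm of $F^\infty_\phi$, with $M$ depending only on $\e$, $n$ and $A$. Indeed, $|G|e^{-\phi}\le\e/2$ outside $\{\lambda_j\le2C/\e\}$. This set meets a bounded number of ellipsoids $B_k$. For each of them, $Ge^{-\gamma_{a_k}}$ is uniformly bounded on $B(a_k,1)$, and the unit ball of $H^\infty(\B)$ is totally bounded for the supremum norm on $\frac14\B$.

For each $i$, split $\Omega_j$ into measurable sets $\Omega_{i,j,l}$, $1\le l\le M$, on which $\|\tilde G_{i,\zeta}-G_{j,l}\|_{F^\infty_\phi}\le\e$. Put
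\[
H_{j,l}=\sum_i\int_{\Omega_{i,j,l}}h(\zeta)e^{-\Phi(\zeta)}\tilde H_{i,\zeta}\,d\tau(\zeta).
\]
These functions depend linearly on $h$. In the next estimates the implicit constants do not depend on $\e$ or $R$. We have $\sum_l|H_{j,l}|\lesssim\|h\|_{F^\infty_\Phi}e^\psi\lambda_j^{-D-1}$, and \eqref{eqn:temp2} gives
\[
\Bigl\|h-\sum_{j,l}G_{j,l}H_{j,l}\Bigr\|_{F^\infty_\Phi}\lesssim\e\,\|h\|_{F^\infty_\Phi}.
\]

Split the indices $j$ into $R$-separated classes $\Gamma_1,\dots,\Gamma_{M'}$, and define
\[
f_{s,l}=\sum_{j\in\Gamma_s}G_{j,l},\qquad g_{s,l}=\sum_{j\in\Gamma_s}H_{j,l},\qquad Sh=\sum_{s=1}^{M'}\sum_{l=1}^Mf_{s,l}\,g_{s,l}.
\]
By \eqref{eqn:temp2}, $\|f_{s,l}\|_{F^\infty_\phi}\lesssim1$ and $\|g_{s,l}\|_{F^\infty_\psi}\lesssim\|h\|_{F^\infty_\Phi}$. For distinct $j,k$ in the same class we have $\lambda_j\lambda_k\ge R$ everywhere. So the cross terms satisfy
\[
e^{-\Phi}\Bigl|Sh-\sum_{j,l}G_{j,l}H_{j,l}\Bigr|\lesssim\frac{\|h\|_{F^\infty_\Phi}}R\sum_{j,k}(\lambda_j\lambda_k)^{-D}\lesssim\frac{\|h\|_{F^\infty_\Phi}}R.
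\]
Fix $\e$ small and $R$ large. Then $\|I-S\|\le1/2$ on $F^\infty_\Phi$, and $h=S(S^{-1}h)$ is the required sum of $J=MM'$ products.

\subsubsection{\textbf{The general case}}\quad\par

Let $r<\infty$ and $0\ne h\in F^r_\Phi$. Put
\[
m(z)=\frac1{v(z)}\int_\Omega|h(\zeta)|^re^{-r\Phi(\zeta)}\lambda(z,\zeta)^{-D}dV(\zeta).
\]
This function is temperate, with constants independent of $h$. By \eqref{eqn:submean} and \eqref{eqn:temp2},
\[
|h|e^{-\Phi}\lesssim m^{1/r},\qquad\int_\Omega m\,dV\lesssim\|h\|_{F^r_\Phi}^r.
\]
Apply the first case to the regular weights $\phi+\frac1p\log m$ and $\psi+\frac1q\log m$. We get $h=\sum_{i=1}^Jf_ig_i$ with $|f_i|e^{-\phi}\lesssim m^{1/p}$ and $|g_i|e^{-\psi}\lesssim m^{1/q}$. Integration completes the proof.\qed

\section{Proof of Theorem \ref{thm:hankel}}\label{sec:hankel}

The weight $\Phi$ is regular. Let $P$ be the orthogonal projection of $L^2_\Phi$ onto $F^2_\Phi$, and let $K_a$ be the reproducing kernel of $F^2_\Phi$ at $a$, so that $Ph(a)=\langle h,K_a\rangle$. We first deduce the estimates for $K_a$ from Theorem \ref{thm:decomp}, by the method of Kerzman and Stein \cite{KS}.

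\begin{lem}\label{lem:kernel}
For every $N$,
\begin{equation}\label{eqn:kernel}
|K_a(z)|\lesssim v(a)^{-1}e^{\Phi(a)+\Phi(z)}\lambda(a,z)^{-N}.
\end{equation}
For $1\le r\le\infty$, the integral operator $P$ is a bounded projection of $L^r_\Phi$ onto $F^r_\Phi$.
\end{lem}

\begin{proof}
By \eqref{eqn:temp2}, the temperance of $v$ and Schur's test, there is $L_0$ such that the kernel
\begin{equation}\label{eqn:schur}
v(\zeta)^{-1}e^{\Phi(z)-\Phi(\zeta)}\lambda(\zeta,z)^{-L_0},
\end{equation}
integrated against $dV(\zeta)$, defines a bounded operator on $L^r_\Phi$ for $1\le r\le\infty$. Let $Q$ be the integral operator in \eqref{eqn:decomp1}, with $L$ large in terms of $N$. By \eqref{eqn:submean}, each $h\in F^r_\Phi$ satisfies $|h|e^{-\Phi}=O(v^{-1/r})$, so $Qh=h$. Thus $Q$ is a bounded projection of $L^r_\Phi$ onto $F^r_\Phi$.

On $L^2_\Phi$ we have $PQ=Q$ and $PQ^*=P$. Hence $P(I+E)=Q$, where $E=Q-Q^*$. As $E$ is skew-adjoint, $\|(I+E)^{-1}\|\le1$.

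For $R,t\ge1$, let $w=(1+\min(d(a,\cdot),t)/R)^N$. Then
\[
|w(z)/w(\zeta)-1|\lesssim\lambda(\zeta,z)^N/R.
\]
Comparison with \eqref{eqn:schur} shows that $\|wQw^{-1}\|\lesssim1$ and $\|wEw^{-1}-E\|\lesssim1/R$. Fix $R$ so that the latter norm is at most $1/2$. Then $wPw^{-1}=wQw^{-1}(I+wEw^{-1})^{-1}$ is bounded on $L^2_\Phi$, uniformly in $a$ and $t$.

Let $\gamma_a$ be as in \eqref{eqn:loc1} for $\Phi$. The mean value property of $he^{-\gamma_a}$ shows that $K_a=Py_a$, where $y_a$ is supported in $B(a,1)$ and $\|y_a\|_{L^2_\Phi}\lesssim v(a)^{-1/2}e^{\Phi(a)}$. Letting $t\to\infty$, we get
\[
\|\lambda(a,\cdot)^NK_a\|_{L^2_\Phi}\lesssim v(a)^{-1/2}e^{\Phi(a)}.
\]
Since $N\ge1$ is arbitrary, \eqref{eqn:submean} and the temperance of $v$ give \eqref{eqn:kernel}. So $P$ is bounded from $L^r_\Phi$ to $F^r_\Phi$. Finally, $\sum_iG_i(\zeta,\cdot)H_i(\zeta,\cdot)\in F^2_\Phi$, so Fubini's theorem gives $Ph=PQh=Qh=h$ for $h\in F^r_\Phi$.
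\end{proof}

\subsection{Proof of Theorem \ref{thm:hankel}\eqref{item:bounded}}\quad\par

H\"older's inequality gives $\|\Lambda_b\|\le\|b\|_{F^{r'}_\Phi}$. Conversely, let $\Lambda$ be bounded. By Theorem \ref{thm:finite}, the linear span of the products is $F^r_\Phi$, and $|\ell(h)|\lesssim\|\Lambda\|\,\|h\|_{F^r_\Phi}$. The Hahn--Banach theorem gives $y\in L^{r'}_\Phi$, of norm $O(\|\Lambda\|)$, with $\ell(h)=\langle h,y\rangle$. Then $\ell(h)=\langle Ph,y\rangle=\langle h,Py\rangle$, and we take $b=Py$. The symbol is unique because $\ell(K_a)=\overline{b(a)}$.\qed

\subsection{Proof of Theorem \ref{thm:hankel}\eqref{item:schatten}}\quad\par

Let $t_j=\sup_{B_j}|b|e^{-\Phi}$. The ellipsoids $B(a_j,1)$ have bounded overlap, by \eqref{eqn:temp1} and \eqref{eqn:temp2}. So \eqref{eqn:submean} gives $\sum_jt_j^p\simeq\int_\Omega|b|^pe^{-p\Phi}d\tau$. We must show that $\Lambda_b$ is compact if and only if $t_j\to0$, and that $\|\Lambda_b\|_{S_p}^p\simeq\sum_jt_j^p$.

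\subsubsection{\textbf{Proof of the sufficient condition}}\quad\par

Consider the form $\Lambda_j(f,g)=\langle\chi_jfg,b\rangle$ on the spaces $F^2_\phi$ and $F^2_\psi$ of the domain $B(a_j,1)$. By \eqref{eqn:loc1}, these spaces are uniformly isomorphic to the Bergman space of $\B$. The restriction from that Bergman space to $L^2(\frac14\B)$ has singular values $4^{-|\alpha|-n}$, where $\alpha$ runs over the multi-indices, so it belongs to every $S_p$. Hence $\|\Lambda_j\|_{S_p}\lesssim t_j$.

The form $\Lambda_b$ is the direct sum of the $\Lambda_j$, composed in each argument with the bounded map $f\mapsto(f|_{B(a_j,1)})_j$. Therefore $\|\Lambda_b\|_{S_p}^p\lesssim\sum_jt_j^p$, and $\Lambda_b$ is compact if $t_j\to0$.

\subsubsection{\textbf{Proof of the necessary condition}}\quad\par

Choose $z_j\in B_j$ with $|b(z_j)|e^{-\Phi(z_j)}\ge t_j/2$, and fix a large $L$. The weights $\phi-L\log\lambda_j$ and $\psi-L\log\lambda_j$ are regular, uniformly in $j$. So \eqref{eqn:kernel} and Theorem \ref{thm:finite} with $p=q=\infty$ give a decomposition of the Bergman kernel,
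\begin{equation}\label{eqn:Kfactor}
e^{-\Phi(z_j)}K_{z_j}=\sum_{i=1}^Jf_{i,j}\,g_{i,j},\qquad|f_{i,j}|e^{-\phi}+|g_{i,j}|e^{-\psi}\lesssim v(a_j)^{-1/2}\lambda_j^{-L}.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eqn:temp2},
\[
\Bigl\|\sum_jc_jf_{i,j}\Bigr\|_{F^2_\phi}^2\lesssim\sum_j\frac{|c_j|^2}{v(a_j)}\int_\Omega\lambda_j^{-L}dV\lesssim\sum_j|c_j|^2,
\]
and likewise for the $g_{i,j}$. Hence the matrix
\[
X_{jk}=\sum_{i=1}^J\Lambda_b(f_{i,j},g_{i,k})
\]
is compact on $\ell^2$ if $\Lambda_b$ is compact, and $\|X\|_{S_p}\lesssim\|\Lambda_b\|_{S_p}$. By \eqref{eqn:Kfactor}, $|X_{jj}|=|b(z_j)|e^{-\Phi(z_j)}\ge t_j/2$. The diagonal of a compact matrix tends to zero, and for $p\ge1$ its $\ell^p$-norm is at most the $S_p$-norm. This settles compactness and the case $p\ge1$.

For $0<p<1$ we pass to separated classes, as in Luecking's treatment of Toeplitz operators \cite{Lue}. Write $\lambda_{jl}=\lambda(a_j,a_l)$. Splitting the integral which defines $X_{jk}$ over the sets $\Omega_l$, and taking $L$ large enough, we obtain
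\[
|X_{jk}|^p\lesssim\sum_lt_l^p\,(\lambda_{jl}\lambda_{kl})^{-2D-1}.
\]
For $T\ge1$, let $\theta_j=(1+d(a_1,a_j)/T)^{-D/p}$. Then $\theta_j\le1$ and $\theta_j^p\le\theta_l^p\lambda_{jl}^D$. The sum $\Sigma:=\sum_j(\theta_jt_j)^p$ is finite, because $(t_j)$ is bounded.

Split the indices into $R$-separated classes, and compress the matrix $(\theta_jX_{jk})$ to each class. Each compression has $S_p$-norm at most $\|X\|_{S_p}$. For $p<1$, the quantity $\|\cdot\|_{S_p}^p$ is subadditive and is at most the sum of the $p$-th powers of the moduli of the entries. Subtracting the off-diagonal parts, we get
\begin{align*}
\Sigma&\le C_R\|X\|_{S_p}^p+C\sum_l(\theta_lt_l)^p\sum_{d(a_j,a_k)\ge R}(\lambda_{jl}\lambda_{kl})^{-D-1}\\
&\le C_R\|X\|_{S_p}^p+\frac{C'}R\,\Sigma,
\end{align*}
where $C'$ is independent of $R$ and $T$, and $C_R$ is independent of $T$. Choose $R\ge2C'$ and let $T\to\infty$. This gives $\sum_jt_j^p\lesssim\|\Lambda_b\|_{S_p}^p$.\qed

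\end{document}
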